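# The Minimax Rate for Estimating the Slope Angle of the Optimal ROC Curve

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how fast the arctangent likelihood ratio, which is the slope angle of the optimal ROC curve, can be estimated in a reproducing kernel Hilbert space. Liu (2022) proved the rate $O_p(n^{-\beta/4})$ for smoothness $\beta\in(0,1]$ under a margin condition. We remove that condition and find the minimax rate for every $\beta>0$ and every polynomial bound on the effective dimension. With no capacity assumption, the exponent is $\beta/(2\beta+2)$ for $\beta\le1/2$, then $(1+\beta)/(10-2\beta)$ for $\beta\le 1$, and $1/4$ thereafter. The rate is attained by one unconstrained convex program, and no estimator avoids the saturation at $1/4$. If the model is correctly specified, or if Liu's margin condition holds, a Newton refinement attains the optimal least squares exponent. The arc length itself is estimated at the parametric rate.

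## 1 Introduction

The optimal Receiver Operating Characteristic (ROC) curve, $\mathrm{ROC}^*$, describes how well two distributions can be told apart. Liu [1] observed that its arc length is, up to an additive constant, an $f$-divergence. Its variational form is maximized by the slope angle $\operatorname{atan}(p_+/p_-)$, which stays bounded even when the likelihood ratio does not. The main theorem of [1] shows that a kernel estimator of this angle converges in Hilbert space norm at the rate $n^{-\beta/4}$, provided the target keeps a margin from $0$ and $\pi/2$.

Sharper results are known for other losses. For least squares with smoothness $\beta$ and capacity exponent $p$, the optimal rate in this norm is $n^{-\beta/(2\beta+1+p)}$ [2, 3]. The corresponding excess risk bounds have been extended to self-concordant losses [4, 5] and to density ratio estimation with such losses [6, 7]. The arc length loss is not self-concordant, because its curvature vanishes at an end of the interval $[0,\pi/2]$.

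Does the least squares rate nevertheless hold for the slope angle? We show that in general it does not, and we find the rate that does hold, with matching upper and lower bounds and no logarithmic gap (Theorem 1). We then recover the least squares rate, for all $\beta>0$, whenever the model is correctly specified, even if the likelihood ratio takes the values $0$ and $\infty$. We also recover it under exactly the hypotheses of [1] (Theorem 2). In particular, the optimal exponent under those hypotheses is $\beta/(2\beta+2)$, which exceeds $\beta/4$ for all $\beta<1$.

## 2 Background

### 2.1 An Illustrative Example

A positive sample with fitted angle $v$ incurs the loss $-\sin v$, whose curvature is $\sin v$. Consider a region where the fitted angle is a small number $h$. If the model is correct, negative samples are far more frequent there than positive ones, and they supply the curvature.

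If the model is misspecified, the region may contain only positive samples. Moving the angle from $h$ to $3h$ then changes the gradient by $\cos h-\cos3h\approx4h^2$. Sampling noise hides this change when $h$ is of order $n^{-1/4}$. Our lower bound builds on this effect and shows that smoothness cannot remove it.

### 2.2 The Slope Angle in a Probabilistic Setting

We observe independent samples $\{x_i^+\}_{i=1}^{n_+}$ and $\{x_i^-\}_{i=1}^{n_-}$ from $\mathbb P_+$ and $\mathbb P_-$, which have densities $p_+$ and $p_-$ on $\mathcal X$. Put $n=\min(n_+,n_-)$. By [1], the arc length of $\mathrm{ROC}^*$ is

$$\sup_{0\le v\le\pi/2}\ \mathbb E_+\sin v(x)+\mathbb E_-\cos v(x).$$

Let $\mathcal H$ be a separable RKHS with norm $\|\cdot\|$ and a measurable feature map satisfying $\|\varphi(x)\|\le1$. We write $\|u\|_A^2=\langle u,Au\rangle$ for a positive operator $A$. The estimator of [1], denoted here by $\hat v^{\mathrm c}$, minimizes

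$$-\frac1{n_+}\sum_i\sin v(x_i^+)-\frac1{n_-}\sum_i\cos v(x_i^-)+\frac\lambda2\|v\|^2$$

over those $v\in\mathcal H$ that take values in $[0,\pi/2]$ on the sample.

## 3 Estimating the Slope Angle of $\mathrm{ROC}^*$

### 3.1 An Unconstrained Convex Objective

We replace the constraints by a convex extension of the loss. Define $\Phi:\mathbb R\to\mathbb R$ by

$$\Phi(0)=0,\qquad\Phi'(0)=-1,\qquad\Phi''(t)=\rho(t):=\sin\big(\min(|t|,\pi/2)\big).$$

Then $\Phi=-\sin$ on $[0,\pi/2]$. Our estimator is

$$\hat v:=\operatorname*{argmin}_{v\in\mathcal H}\ \ell(v)+\frac\lambda2\|v\|^2,\qquad \ell(v):=\frac1{n_+}\sum_i\Phi\big(v(x_i^+)\big)+\frac1{n_-}\sum_i\Phi\Big(\frac\pi2-v(x_i^-)\Big).\tag{1}$$

This problem is strongly convex, and it is finite dimensional by the representer theorem. On the feasible set of $\hat v^{\mathrm c}$, the two objectives agree.

### 3.2 Convergence Guarantee

Let $L=\mathbb E\ell$. The first two assumptions are those of [1], except that we allow any $\beta>0$.

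**Assumption 1.** There is $v^*\in\mathcal H$ with $\nabla L(v^*)=0$ and $v^*(x)\in[0,\pi/2]$ for all $x\in\mathcal X$.

We call the model *correctly specified* if $p_+\cos v^*=p_-\sin v^*$, that is, if $v^*$ is the slope angle. Assumption 1 also allows misspecification. Define

$$\Sigma=\mathbb E_+[\sin v^*\,\varphi\otimes\varphi]+\mathbb E_-[\cos v^*\,\varphi\otimes\varphi],\qquad C=\mathbb E_+[\varphi\otimes\varphi]+\mathbb E_-[\varphi\otimes\varphi].$$

**Assumption 2.** $v^*=\Sigma^\beta g$ for some $g\in\mathcal H$ with $\|g\|\le R$.

These two assumptions determine $v^*$ uniquely (Appendix A).

**Assumption 3.** For some $p\in(0,1]$, we have $\mathcal N(t):=\operatorname{tr}[C(C+t)^{-1}]\le Qt^{-p}$ for all $t\in(0,1]$.

Since $\operatorname{tr}C\le2$, Assumption 3 always holds with $p=1$ and $Q=2$. The distributions may change with $n$ while $\beta,p,R,Q$ stay fixed, so our $O_p$ bounds are uniform over the model. Put

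$$a=\min\Big\{\frac{3\beta}{1+2\beta},\ \frac{1+\beta}2,\ 1\Big\},\qquad h=n^{-1/(4+2p(1-a))},\qquad r=\frac a{4+2p(1-a)}.\tag{2}$$

**Theorem 1 (Minimax Rate).** *Let $\beta>0$ and $p\in(0,1]$.*

*(i) Under Assumptions 1–3, the estimator (1) with $\lambda=h^{3-2a}$ satisfies $\|\hat v-v^*\|=O_p(n^{-r})$.*

*(ii) There are a kernel on $(0,1]$ with $\|\varphi\|\le1$ and constants $R_0,c>0$ with the following property. For all $R\ge R_0$, all $Q\ge3$, all large $n=n_+=n_-$ and every estimator $\tilde v$, some pair of densities satisfying Assumptions 1–3 has*

$$\Pr\big(\|\tilde v-v^*\|\ge cn^{-r}\big)\ge c.$$

The proofs are in Appendices B and D. The exponent has three regimes:

| | $0<\beta\le\frac12$ | $\frac12\le\beta\le1$ | $\beta\ge1$ |
|---|---|---|---|
| $r$ | $\dfrac{3\beta}{4+8\beta+2p(1-\beta)}$ | $\dfrac{1+\beta}{8+2p(1-\beta)}$ | $\dfrac14$ |
| $r$ when $p=1$ | $\dfrac\beta{2\beta+2}$ | $\dfrac{1+\beta}{10-2\beta}$ | $\dfrac14$ |

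We have $r>\beta/4$ for every $\beta<1$. On the other hand, $r$ is strictly below the least squares exponent $\beta/(2\beta+1+p)$, except when $p=1$ and $\beta\in(0,\frac12]\cup\{1\}$.

### 3.3 The Constrained Estimator and the Arc Length

The theorem of [1] needs the following margin condition with $\delta_n\ge Kn^{-\beta/4}$, together with an upper bound on $\delta_n$ that we never use.

**(M)** With probability tending to one, every $v$ with $\|v-v^*\|\le\delta_n$ takes values in $[0,\pi/2]$ on the sample.

**Proposition 1.** *Under Assumptions 1–3 and with $\lambda=h^{3-2a}$, we have $\|\hat v^{\mathrm c}-v^*\|=O_p(n^{-r})$ if either $\beta\le1/2$, or (M) holds with $\delta_nn^r\to\infty$.*

Thus, for every $\beta<1$, retuning $\lambda$ already improves the rate of [1] for the same estimator under the same hypotheses.

The value $-L(v^*)$ equals the arc length when the model is correct, and is a lower bound for it otherwise. Assumption 2 implies the same assumption for every smaller $\beta$, with another $R$, so the restriction on $\beta$ below loses nothing.

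**Proposition 2.** *Under Assumptions 1–3 with $\beta\le1/2$ and $\lambda=h^{3-2a}$,*

$$-\ell(\hat v)=\frac1{n_+}\sum_i\sin v^*(x_i^+)+\frac1{n_-}\sum_i\cos v^*(x_i^-)+o_p(n^{-1/2}).$$

*In particular, $-\ell(\hat v)$ estimates $-L(v^*)$ with error $O_p(n^{-1/2})$.*

Both propositions are proved in Appendix C.

## 4 Recovering the Least Squares Rate

The slow rates in Theorem 1 come from directions that carry noise but almost no curvature. The next condition excludes them.

**(D)** $C\preceq\kappa\Sigma$ for a fixed $\kappa\ge1$.

Every correctly specified model satisfies (D) with $\kappa=\sqrt2$, because

$$p_+\sin v^*+p_-\cos v^*=\sqrt{p_+^2+p_-^2}\ \ge\ (p_++p_-)/\sqrt2 .$$

Condition (D) also holds if $v^*$ stays a fixed distance from $0$ and $\pi/2$.

**Algorithm 1 (Newton Refinement).** Let $\sigma=n^{-1/(2\beta+1+p)}$.

1. Compute $\hat v$ as in Theorem 1, and then $v_1=\operatorname{argmin}_v\ \ell(v)+\frac\sigma2\|v-\hat v\|^2$.
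2. For $j=1,\dots,\lceil\log n\rceil$, set $H_j=\nabla^2\ell(v_j)$ and
$$v_{j+1}=G_j\big(H_jv_j-\nabla\ell(v_j)\big).$$
Here $G_j$ inverts $H_j$ on its eigenspaces with eigenvalue at least $\sigma$, and is zero on their orthogonal complement.
3. Return the last iterate $\check v$.

**Theorem 2 (Convergence Rate of $\check v$).** *Let Assumptions 1–3 hold. Suppose either that (D) holds, or that $p=1$, $\beta<1$ and (M) holds with $\delta_n\ge Kn^{-\beta/4}$ for a fixed $K>0$. Then*

$$\|\check v-v^*\|=O_p\big(n^{-\beta/(2\beta+1+p)}\big),\qquad\|\check v-v^*\|_\Sigma^2=O_p\big(n^{-(2\beta+1)/(2\beta+1+p)}\big).$$

*Conversely, for all $\beta>0$ and $p\in(0,1]$, the statement of Theorem 1(ii) holds with $\beta/(2\beta+1+p)$ in place of $r$ and with only correctly specified pairs having $v^*\in[\pi/8,3\pi/8]$ allowed.*

The proof is in Appendix E. The one case of [1] not covered by the second hypothesis is $\beta=p=1$. There $\hat v$ already attains the optimal rate $n^{-1/4}$ by Theorem 1.

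## 5 Conclusions

We have found the minimax rate for the slope angle of $\mathrm{ROC}^*$ over the whole range of smoothness and capacity, with no margin condition. It saturates at $n^{-1/4}$ for every estimator, and the saturation disappears when the model is correctly specified.

Our tuning uses $\beta$ and $p$, and we do not study adaptive choices. The lower bounds use specially built kernels and a sufficiently large $R$, so a particular kernel or distribution may allow faster convergence.

## Appendix A. Properties of the Loss

Throughout, $n$ is large and $\lesssim$ hides constants independent of $n$ and of the distributions.

Let $\nu$ be the measure that equals $\mathbb P_\pm$ on $\mathcal X\times\{\pm\}$, and let $\hat\nu$ be its empirical version. Both have mass 2. Put $t_v(x,+)=v(x)$ and $t_v(x,-)=\pi/2-v(x)$. Then

$$\nabla\ell(v)=\int\pm\Phi'(t_v)\varphi\,d\hat\nu,\qquad\nabla^2\ell(v)=\int\rho(t_v)\,\varphi\otimes\varphi\,d\hat\nu .$$

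Write $\xi=\nabla\ell(v^*)$, $\hat\Sigma=\nabla^2\ell(v^*)$ and $\hat C=\int\varphi\otimes\varphi\,d\hat\nu$. Both $\rho$ and $\Phi'$ are 1-Lipschitz, and $|\Phi'(t_{v^*})|\le1$. For any Hilbert space valued function $Z$, independence gives

$$\mathbb E\Big\|\int Z\,d(\hat\nu-\nu)\Big\|^2\le\frac1n\int\|Z\|^2d\nu.\tag{3}$$

**Lemma 3.** *For all $v,v',z\in\mathcal H$,*

$$\langle\nabla\ell(v')-\nabla\ell(v),v'-v\rangle\ge\frac14\int\max\{\rho(t_v),\rho(t_{v'})\}\,(v'-v)^2d\hat\nu,\tag{4}$$

$$\big|\langle\nabla\ell(v')-\nabla\ell(v)-\nabla^2\ell(v)(v'-v),z\rangle\big|\le\frac12\int(v'-v)^2|z|\,d\hat\nu.\tag{5}$$

*The same holds with $(L,\nu)$ in place of $(\ell,\hat\nu)$.*

*Proof.* The function $\rho$ is even. On $[0,\infty)$ it is nondecreasing and concave, with $\rho(0)=0$. If $|t|\ge|s|$ and $0\le\tau\le1/2$, then $|t+\tau(s-t)|\ge(1-2\tau)|t|$, and hence $\rho(t+\tau(s-t))\ge(1-2\tau)\rho(t)$. So the average of $\rho$ between $s$ and $t$ is at least $\rho(t)/4$, which gives (4). Inequality (5) holds because $\rho$ is 1-Lipschitz. ∎

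If two functions satisfy Assumptions 1 and 2, then (4) for $L$ puts their difference in the kernel of both Hessians. By Assumption 2 the difference is orthogonal to both functions, so it is zero. This proves uniqueness.

## Appendix B. Proof of Theorem 1(i)

Since $\|\Sigma\|\le2$, we may enlarge $R$ and assume $\beta\le1$ and $R\ge1$. Put $B=Rh$, which is at most 1 for large $n$, and define

$$A=\Sigma+hC+\lambda,\qquad\hat A=\hat\Sigma+h\hat C+\lambda.$$

The term $hC$ represents the curvature that the loss gains after a move of size $h$.

**Step 1: a comparison point.** We find a deterministic $v=v^*+b$ with

$$\|b\|\le B,\qquad\|A^{-1/2}(\nabla L(v)+\lambda v)\|\lesssim h^{3/2}.\tag{6}$$

If $\beta\le1/2$, then $\lambda=h^{3/(1+2\beta)}$ and we take $b=0$. Indeed,

$$\lambda\|A^{-1/2}v^*\|\le\lambda R\,\|(\Sigma+\lambda)^{-1/2}\Sigma^\beta\|\le R\lambda^{\beta+1/2}=Rh^{3/2}.$$

If $1/2<\beta\le1$, then $\lambda=h^{2-\beta}\le h$ and we take $b=-\lambda(\Sigma+h)^{-1}v^*$. The bound $t^\gamma/(t+h)\le h^{\gamma-1}$, valid for $\gamma\in[0,1]$, gives

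$$\|b\|\le R\lambda h^{\beta-1}=Rh,\qquad\|A^{-1/2}b\|\le R\lambda h^{\beta-3/2}=Rh^{1/2}.$$

Let $q=\nabla L(v)-\Sigma b$. Since $\Sigma b+\lambda v^*=-hb$, we have $\nabla L(v)+\lambda v=q+(\lambda-h)b$. By (5), for every $z$,

$$|\langle q,z\rangle|\le\tfrac12B^2\int|z|\,d\nu\le B^2\|z\|_C\le R^2h^{3/2}\|z\|_A.$$

This proves (6).

**Step 2: sampling error.** We have $|\Phi'(t_v)|\le1+B\le2$ and $\lambda/h=h^{2-2a}\le1$. By (3) and (2),

$$\mathbb E\|A^{-1/2}(\nabla\ell(v)-\nabla L(v))\|^2\le\frac4n\operatorname{tr}(A^{-1}C)\le\frac4{nh}\mathcal N(\lambda/h)\le4Qh^3.$$

Therefore $G:=\nabla\ell(v)+\lambda v$ satisfies $\|A^{-1/2}G\|=O_p(h^{3/2})$.

Next apply (3) in the Hilbert–Schmidt norm. Using $\rho+h\le2$, $\|A^{-1/2}\varphi\|^2\le1/\lambda$ and $\Sigma+hC\preceq2C$, we get

$$\mathbb E\|A^{-1/2}(\hat A-A)A^{-1/2}\|_{\mathrm{HS}}^2\le\frac2{n\lambda}\operatorname{tr}[A^{-1}(\Sigma+hC)]\le\frac{4\mathcal N(\lambda)}{n\lambda}\le4Qh^{1-p+2a}\to0.$$

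Hence $\hat A\succeq A/2$ with probability tending to one.

**Step 3: coercivity.** Put $e=\hat v-v$, $w=\max\{\rho(t_v),\rho(t_{\hat v})\}$ and $W=\int we^2d\hat\nu$. By (4) and the optimality of $\hat v$,

$$\tfrac14W+\lambda\|e\|^2\le-\langle G,e\rangle.\tag{7}$$

At any point where $|e|>2B$, one of $|t_v|$ and $|t_{\hat v}|$ exceeds $B$, so $w\ge\sin B\ge B/2$. Hence $Be^2\le2we^2+4B^3$ everywhere. Since $\rho(t_{v^*})\le w+B$ and $h\le B$, it follows that

$$(\rho(t_{v^*})+h)e^2\le5we^2+8B^3.$$

Integrate against $\hat\nu$ and use (7). On the event $\hat A\succeq A/2$,

$$\tfrac12\|e\|_A^2\le\|e\|_{\hat A}^2\le5W+\lambda\|e\|^2+16B^3\le20\|A^{-1/2}G\|\,\|e\|_A+16B^3.$$

Thus $\|e\|_A=O_p(h^{3/2})$, and $\|e\|\le\lambda^{-1/2}\|e\|_A=O_p(h^a)$. Finally, $\|b\|\le Rh\le Rh^a$ and $h^a=n^{-r}$. ∎

## Appendix C. Proofs of Propositions 1 and 2

**Proposition 1.** If $\beta\le1/2$, the comparison point is $v^*$, which is feasible. The optimality condition $\langle\nabla\ell(\hat v^{\mathrm c})+\lambda\hat v^{\mathrm c},\hat v^{\mathrm c}-v^*\rangle\le0$ then gives (7) for $\hat v^{\mathrm c}$, and the rest of Appendix B is unchanged.

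If instead (M) holds with $\delta_nn^r\to\infty$, then Theorem 1(i) shows that $\hat v$ is feasible with probability tending to one. On that event $\hat v^{\mathrm c}=\hat v$. ∎

**Proposition 2.** Here $b=0$ and $e=\hat v-v^*$. Convexity and the definition of $\hat v$ give

$$\langle\xi,e\rangle\le\ell(\hat v)-\ell(v^*)\le\tfrac\lambda2\big(\|v^*\|^2-\|\hat v\|^2\big)\le-\lambda\langle v^*,e\rangle.$$

By Appendix B, each of $\|A^{-1/2}\xi\|$, $\lambda\|A^{-1/2}v^*\|$ and $\|e\|_A$ is $O_p(h^{3/2})$. So $\ell(\hat v)-\ell(v^*)=O_p(h^3)$. This is $o_p(n^{-1/2})$ because $4+2p(1-a)<6$. ∎

## Appendix D. Proof of Theorem 1(ii)

### D.1 Reduction to a Hypercube

Partition $(0,1]$ into countably many intervals, called cells, and group them into finite blocks, one for each large $n$. Features and densities are constant on cells. At sample size $n$, both distributions are supported on block $n$. This yields a single kernel for all $n$.

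**Lemma 4.** *Let $f_1,\dots,f_m$ be orthonormal and orthogonal to $v_0$. Consider pairs of distributions indexed by $\omega\in\{\pm1\}^m$, with targets $v_\omega=v_0+\tau\sum_j\omega_jf_j$. Suppose that flipping one sign changes each distribution by at most $c_0/n$ in squared Hellinger distance, where $n=n_+=n_-\ge c_0$. Then there is $c=c(c_0)>0$ such that every estimator satisfies $\Pr_\omega(\|\tilde v-v_\omega\|^2\ge cm\tau^2)\ge c$ for some $\omega$.*

*Proof.* For neighbouring $\omega$, the laws of the data have Hellinger affinity at least $(1-c_0/2n)^{2n}\ge e^{-2c_0}$. Their total variation distance is therefore at most $1-c_1$, with $c_1=c_1(c_0)>0$. Assouad's lemma [14, Theorem 2.12] states that, in this situation, any estimator $\tilde\omega$ has expected Hamming error at least $c_1m/2$ for some $\omega$.

Since the Hamming error is at most $m$, it is at least $c_1m/4$ with probability at least $c_1/4$. Take $\tilde\omega_j=\operatorname{sign}\langle\tilde v,f_j\rangle$. Each wrong sign contributes at least $\tau^2$ to $\|\tilde v-v_\omega\|^2$. ∎

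Let $\Pi_F$ project onto the span of the $f_j$. Suppose that $C$ is supported on this span plus at most two further dimensions, that $\Pi_FC\Pi_F\preceq s\Pi_F$, and that $m\le s^{-p}$. By interlacing, all but two eigenvalues of $C$ are at most $s$. Hence

$$\mathcal N(t)\le2+m(s/t)^p\le3t^{-p}\qquad(0<t\le1).\tag{8}$$

### D.2 The Distributions

Let $s=h^{2-2a}$ and $m=\lfloor s^{-p}\rfloor$, so that $ms\le1$. Give block $n$ orthonormal vectors $\psi,\chi,f_1,\dots,f_m$, orthogonal to those of all other blocks. Put

$$z=2h\psi+\tfrac12\chi,\qquad y=\psi-\theta\chi,\qquad f=m^{-1/2}\sum_j\omega_jf_j,\qquad v_\omega=\psi+2h^af.$$

The parameters $\theta\in[0,1]$, $\mu=\frac12+o(1)$ and $\gamma\in\{0,\frac1{32}\}$ are chosen below, independently of $\omega$. The block has the following cells.

| Cell | $\varphi$ | $v_\omega$ | $\mathbb P_+$ mass | $\mathbb P_-$ mass |
|---|---|---|---|---|
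| $(j,\pm)$, $j\le m$ | $z\pm\frac12\sqrt{ms}\,f_j$ | $2h\pm\omega_jh$ | $1/(16m\cos v_\omega)$ | $0$ |
| I | $-\chi/2$ | $0$ | $1/8$ | $\gamma$ |
| II | $y/2$ | $1/2$ | $\mu\sin\frac12$ | $\mu\cos\frac12$ |
| III | $\psi$ | $1$ | $0$ | $h/(4\sin1)$ |
| IV | $0$ | $0$ | remainder | remainder |

For large $n$, the remainders are positive and $\|\varphi\|\le1$. The function $v_\omega$ vanishes on the other blocks, so it takes values in $[0,\pi/2]$ everywhere.

The gradient is $\nabla L(v_\omega)=-\mathbb E_+[\cos v_\omega\,\varphi]+\mathbb E_-[\sin v_\omega\,\varphi]$. The paired cells contribute $-z/8$, cell I contributes $\chi/16$, cell II contributes $0$, and cell III contributes $h\psi/4$. The sum is zero, so Assumption 1 holds. Assumption 3 follows from (8).

Flipping $\omega_j$ swaps the masses $1/(16m\cos h)$ and $1/(16m\cos3h)$ and changes nothing else. The squared Hellinger distance is therefore

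$$\lesssim h^4/m\lesssim h^4s^p=1/n.$$

Lemma 4, with $m\tau^2=4h^{2a}=4n^{-2r}$, gives the claimed lower bound once Assumption 2 is verified.

### D.3 Verifying Assumption 2

Let $T_\pm=(\tan3h\pm\tan h)/2$. Then $T_+=2h+O(h^3)$ and $T_-=h+O(h^3)$. Summing over the cells gives

$$\begin{aligned}\Sigma={}&\frac\mu4\,y\otimes y+\frac\gamma4\,\chi\otimes\chi+\frac{h\cot1}4\,\psi\otimes\psi\\&+\frac{T_+}8\,z\otimes z+\frac{T_-\sqrt s}{16}(z\otimes f+f\otimes z)+\frac{T_+s}{32}\,\Pi_F.\end{aligned}\tag{9}$$

The second line comes from the paired cells. We show that $\|\Sigma^{-\beta}v_\omega\|\lesssim1$, with inverses taken on the span of the block.

**Case $\beta\le1/2$.** Take $\theta=0$, $\mu=1/2$ and $\gamma=1/32$. Each paired cell has Hessian weight at least $\tan h/(16m)$, so together these cells contribute at least $(hs/32)\Pi_F$. Thus

$$\Sigma\succeq D:=\tfrac1{128}(\psi\otimes\psi+\chi\otimes\chi+hs\,\Pi_F).$$

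As $2\beta\le1$, the Löwner–Heinz inequality gives $\Sigma^{-2\beta}\preceq D^{-2\beta}$. Since $(hs)^\beta=h^{\beta(3-2a)}=h^a$, we obtain $\|\Sigma^{-\beta}v_\omega\|^2\le5\cdot128^{2\beta}$.

**Case $1/2<\beta<1$.** Here $s=h^{1-\beta}$. Take $\gamma=0$, and define

$$\Lambda=\frac{32h^a}{T_-\sqrt s}\asymp h^{\beta-1},\qquad k=2\Lambda-32h,\qquad d=1-2h\cot1-\frac{hT_+\Lambda}4,$$

$$\theta=\frac{T_+\Lambda}{16d},\qquad\mu=\frac{4d}{8-\theta k}.$$

Then $d\to1$, $\theta\asymp h^\beta$ and $\theta k\asymp h^{2\beta-1}\to0$, so $\mu\to1/2$.

The vector $w=8\psi+k\chi$ satisfies $\langle z,w\rangle=\Lambda$ and $\langle y,w\rangle=8-\theta k$. By (9),

$$\Sigma w=d\,y+2h\cot(1)\,\psi+\frac{T_+\Lambda}8z+2h^af=\psi+2h^af=v_\omega.$$

Split $w=(8-\theta k)\psi+w'$, where $w'=k(\chi+\theta\psi)$. The first part is bounded. The second is orthogonal to $y$, and $\|\Sigma-\frac\mu4y\otimes y\|\lesssim h$, so $\|\Sigma w'\|\lesssim h\|w'\|$. Hölder's inequality for the spectral measure gives

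$$\|\Sigma^{1-\beta}w'\|\le\|\Sigma w'\|^{1-\beta}\|w'\|^\beta\lesssim h^{1-\beta}\|w'\|\lesssim1.$$

Hence $\Sigma^{-\beta}v_\omega=\Sigma^{1-\beta}w$ is bounded.

**Case $\beta\ge1$.** Here $a=s=m=1$. Take $\mu=1/2$ and $\gamma=1/32$. In the basis $(\psi,\chi,f)$, the matrix of $\Sigma$ does not depend on $\omega$. Uniformly in $\theta\in[0,1]$, its upper left $2\times2$ block is

$$S=S_0+O(h),\qquad S_0=\tfrac18y\otimes y+\tfrac1{128}\chi\otimes\chi,$$

and its other entries are $O(h)$. The matrix $S_0$ is uniformly positive definite. So $\Sigma$ has two eigenvalues bounded away from zero, and a simple eigenvalue $\varepsilon=O(h)$ that is continuous in $\theta$. An eigenvector for $\varepsilon$ is

$$u_\theta=f-\frac{T_-}{16}(S-\varepsilon)^{-1}z.$$

Since $S_0^{-1}\chi=128(\theta\psi+\chi)$, we find

$$\langle v_\omega,u_\theta\rangle=2h-4\theta h+O(h^2).$$

By the intermediate value theorem, this vanishes for some $\theta\in[0,1]$. For that $\theta$, the target lies in the span of the two leading eigenvectors, so $\|\Sigma^{-\beta}v_\omega\|\lesssim1$. ∎

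In [1], $v^*$ is required to be the only feasible stationary point. Our examples meet this requirement if the other blocks are deleted, because $\Sigma$ is invertible on block $n$. The kernel then depends on $n$. The same remark applies to Appendix E.2.

## Appendix E. Proof of Theorem 2

### E.1 Upper Bound

**Lemma 5.** *Let $H$ and $\Sigma$ be positive operators with $\|\Sigma\|\le2$, and let $0<\sigma\le1$. Let $\Pi$ be the spectral projection of $H$ onto $[0,\sigma)$. For every $\beta>0$,*

$$\|\Pi\Sigma^\beta\|\le2^\beta\big(\sigma^\beta+\sigma^{\min(\beta,1)-1}\|\Pi(\Sigma-H)\|\big).$$

*Proof.* Let $E$ be the spectral projection of $\Sigma$ onto $[2\sigma,\infty)$, and let $X=\Pi\Sigma^\beta E$. Then

$$X=\Pi(\Sigma-H)\Sigma^{\beta-1}E+(H\Pi)X(\Sigma^{-1}E).$$

The last term has norm at most $\|X\|/2$, and $\|\Sigma^{\beta-1}E\|\le2^{\beta-1}\sigma^{\min(\beta,1)-1}$. Also $\|\Sigma^\beta(I-E)\|\le(2\sigma)^\beta$. ∎

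**Step 1: a good event.** Put $S=\Sigma+\sigma$. Under (D), $\operatorname{tr}(S^{-1}C)\le\kappa\mathcal N(\kappa\sigma)\le\kappa Q\sigma^{-p}$. If $p=1$, this trace is always at most $2/\sigma$. In both cases it is $\lesssim n\sigma^{2\beta+1}$.

Fix $\eta>0$. From now on, constants may depend on $\eta$, $\kappa$ and $K$. By (3), Markov's inequality and Theorem 1(i), with probability at least $1-\eta$,

$$\|S^{-1/2}\xi\|+\|S^{-1/2}(\hat\Sigma-\Sigma)\|+\|S^{-1/2}(\hat C-C)\|\lesssim\sigma^{\beta+1/2},\qquad\|\hat v-v^*\|\lesssim n^{-r}.\tag{10}$$

We work on this event, intersected with the event in (M) when that condition is assumed. Then $\|S^{-1/2}(\hat\Sigma-\Sigma)S^{-1/2}\|\lesssim\sigma^\beta\to0$, and likewise for $\hat C-C$.

Let $M=\int\|\varphi\|\,\varphi\otimes\varphi\,d\hat\nu$. We claim that

$$M\preceq\kappa_nS,\qquad\text{where}\quad\kappa_n\big(n^{-r}+\sigma^{\min(\beta,1)}\big)\to0.\tag{11}$$

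Under (D), we have $M\preceq\hat C\preceq(\kappa+1)S$, so (11) holds.

Under (M), test the margin with $v^*\pm\delta_n\varphi(x)/\|\varphi(x)\|$. At each sample point this gives $\delta_n\|\varphi\|\le t_{v^*}\le\frac\pi2\rho(t_{v^*})$. Hence $M\preceq(\pi/\delta_n)S$, and we may take $\kappa_n\lesssim n^{\beta/4}$. Then (11) holds because both $r$ and $\beta/(2\beta+2)$ exceed $\beta/4$.

**Step 2: the starting point.** Write $u_j=v_j-v^*$ and $\epsilon_j=\sigma^{-1/2}\|u_j\|_S$, so that $\|u_j\|\le\epsilon_j$. By (4) and the optimality of $v_1$,

$$\tfrac14\|u_1\|_{\hat\Sigma}^2+\sigma\|u_1\|^2\le\sigma\langle\hat v-v^*,u_1\rangle-\langle\xi,u_1\rangle.$$

Together with (10), this gives $\epsilon_1\lesssim n^{-r}+\sigma^\beta$.

**Step 3: one Newton step.** Suppose $\kappa_n\epsilon_j\le1/4$. Let $q_j=\xi-\nabla\ell(v_j)+H_ju_j$. We use that $\rho$ is 1-Lipschitz and that $|z(x)|\le\|z\|\|\varphi(x)\|$ for all $z\in\mathcal H$. With (5) and the Cauchy–Schwarz inequality, these facts give

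$$\pm(H_j-\hat\Sigma)\preceq\|u_j\|M,$$

$$|\langle z,(H_j-\hat\Sigma)z'\rangle|\le\|z'\|\,\|u_j\|_M\|z\|_M,\qquad|\langle q_j,z\rangle|\le\tfrac12\|u_j\|\,\|u_j\|_M\|z\|_M.$$

By (10) and (11), it follows that $S/2\preceq H_j+\sigma\preceq3S/2$, and that

$$\|S^{-1/2}(H_j-\Sigma)\|\lesssim\sqrt\sigma\,(\sigma^\beta+\kappa_n\epsilon_j),\qquad\|S^{-1/2}q_j\|\le\sqrt\sigma\,\kappa_n\epsilon_j^2.$$

Let $\Pi_j$ be the spectral projection of $H_j$ onto $[0,\sigma)$. Then $\|S^{1/2}\Pi_j\|\le2\sqrt\sigma$ and $\|S^{1/2}G_jS^{1/2}\|\le4$. In particular,

$$\|\Pi_j(\Sigma-H_j)\|\lesssim\sigma(\sigma^\beta+\kappa_n\epsilon_j),$$

so Lemma 5 yields $\|\Pi_jv^*\|\lesssim\sigma^\beta+\kappa_n\sigma^{\min(\beta,1)}\epsilon_j$.

The update can be written as $u_{j+1}=-\Pi_jv^*+G_j(q_j-\xi)$. Therefore, for a constant $K_1$ independent of $j$ and $n$,

$$\epsilon_{j+1}\le K_1\sigma^\beta+K_1\kappa_n\big(\sigma^{\min(\beta,1)}+\epsilon_j\big)\epsilon_j.$$

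**Step 4: iteration.** By (11), Step 2 and induction, for large $n$ and all $j$ we have

$$\epsilon_j\le\epsilon_1+\tfrac32K_1\sigma^\beta,\qquad\kappa_n\epsilon_j\le\tfrac14,\qquad\epsilon_{j+1}\le K_1\sigma^\beta+\epsilon_j/3.$$

After $\lceil\log n\rceil$ steps, the value of $\epsilon_j$ is at most $\frac32K_1\sigma^\beta+\epsilon_1/n\lesssim\sigma^\beta$. Thus $\|\check v-v^*\|_S\lesssim\sigma^{\beta+1/2}$, which gives both bounds. ∎

### E.2 Lower Bound

Use blocks as in Appendix D.1, now with one unit vector $\psi$ shared by all blocks. Let $m=\lfloor\sigma^{-p}\rfloor$ and $\alpha=\frac12\sigma^{\beta+1/2}$. Block $n$ has cells $(j,\pm)$ for $j\le m$, with

$$\varphi=\tfrac12\psi\pm\tfrac12\sqrt{m\sigma}\,f_j,\qquad v_\omega=\tfrac\pi2\psi+\frac{\sigma^\beta}{\sqrt m}\sum_j\omega_jf_j.$$

Then $v_\omega=\pi/4\pm\omega_j\alpha$ on these cells, and $v_\omega=\pi/4$ on all other blocks. Give each cell of block $n$ the masses

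$$\frac{\sin v_\omega}{\sqrt2\,m\cos\alpha}\ \text{ under }\mathbb P_+,\qquad\frac{\cos v_\omega}{\sqrt2\,m\cos\alpha}\ \text{ under }\mathbb P_-.$$

Both sets of masses sum to one, and the model is correctly specified. Moreover,

$$\Sigma=\frac{\psi\otimes\psi+\sigma\Pi_F}{2\sqrt2\cos\alpha},$$

so $\|\Sigma^{-\beta}v_\omega\|\lesssim1$. Assumption 3 follows from (8) with $s=\sigma$.

Flipping one sign changes each distribution by $\lesssim\alpha^2/m\lesssim\sigma^{2\beta+1+p}=1/n$ in squared Hellinger distance. Lemma 4, with $m\tau^2=\sigma^{2\beta}$, completes the proof. ∎

## Appendix F. Comparison with Earlier Convergence Results

The results in [4–7] assume generalized self-concordance, which bounds the third derivative of the loss by a multiple of the second. For $-\sin t$, the ratio of these derivatives has magnitude $\cot t$, which is unbounded near zero. Theorem 1(ii) shows that the least squares rate really fails here. To our knowledge, the exponent in (2) has not appeared before, apart from the cases where it equals the least squares exponent.

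The exponent in Theorem 2 is the classical one of [2, 3]. Our contribution there is to prove it for the arc length loss, in Hilbert space norm, both up to the boundary and under a shrinking margin, with a two-sample lower bound.

Among recent works, [8] handles unbounded ratios by applying least squares to a relative density ratio, and obtains capacity-independent rates in a correctly specified model. The work [9] obtains minimax rates over Hölder classes and a parametric rate for the Kullback–Leibler divergence. Neither treats the loss or the misspecified target studied here.

Several of our tools are borrowed. Comparing a regularized solution with that of a linearized problem is standard in Lavrentiev regularization of monotone equations [10], as is the variational argument used for $\beta\le1/2$ [11]. Appendix B differs by linearizing at the scale $h$ rather than $\lambda$, and by exploiting the cubic growth of the loss. Algorithm 1 is a spectral cut-off version of the iteratively regularized Newton method [12], started with a proximal step of the kind used in [5, 7]. Lemma 5 uses the argument of Davis and Kahan [13].
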